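\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={6.0in,8.6in},centering,letterpaper]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\epsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\tn}[1]{|\!|\!| #1 |\!|\!|}

\title{Stable Travelling Corners in Arbitrary Directions\\ for Lattice Reaction-Diffusion Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

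\begin{document}
\maketitle

\begin{abstract}
We study lattice differential equations on $\Z^2$ that have a spectrally stable planar travelling wave. We prove that two nearby planar waves are connected by a travelling corner whenever a chord condition holds, and that this corner is locally unique and nonlinearly stable in a weighted norm. The direction of propagation may be irrational, the group velocity may be nonzero and the directional dispersion may be degenerate. No comparison principle is assumed. For cooperative systems such as the Nagumo equation, we verify all the spectral hypotheses in every direction that is not pinned.

The earlier construction of Hupkes and Morelli needs a rational direction, zero group velocity and nondegenerate dispersion, and leaves stability open. We avoid the resonances behind the first two restrictions by giving each lattice site its own arrival time. The frequency domain then becomes a compact torus, and the phase factors out without loss of regularity.
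\end{abstract}

\section{Introduction}

This paper is about the existence and stability of travelling corners for planar lattice differential equations (LDEs). The example to keep in mind is the Nagumo LDE
\begin{equation}\label{eq:nagumo}
\dot u_{i,j}=\alpha\,[u_{i+1,j}+u_{i-1,j}+u_{i,j+1}+u_{i,j-1}-4u_{i,j}]+(u_{i,j}^2-1)(u_0-u_{i,j}),
\end{equation}
with $\alpha>0$ and $-1<u_0<1$. A corner is a rigidly moving interface whose two arms converge to planar waves with different directions. Hupkes and Morelli \cite{HM} constructed such solutions near a planar wave under three restrictions: the direction is rational, the group velocity is zero, and the directional dispersion has a nonzero second derivative. We remove the first two restrictions, weaken the third to a chord condition, and prove that the corners are stable.

\paragraph{Planar waves}
Mallet-Paret \cite{MPB} showed that \eqref{eq:nagumo} has a monotone planar front in each direction $\zeta$, with a unique speed $c(\zeta)$. The direction is called pinned if this speed is zero. The derivative $c'(\zeta)$ is the group velocity, at which long-wave deformations drift along the interface. Symmetry forces it to vanish along the axes and diagonals. In the other directions examined numerically in \cite{HM}, it vanishes only at exceptional parameter values.

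\paragraph{Stability of planar waves}
Hoffman, Hupkes and Van Vleck \cite{HHV1,HHV2} proved that planar waves in rational directions are stable under localized perturbations. For the Nagumo LDE, Juki\'c and Hupkes \cite{JH1,JH2} related the motion of curved fronts in rational directions to a discrete curvature flow. These results need the transverse diffusion coefficient of the wave to be positive. This was proved near the axes and diagonals in \cite{HHV1} and checked numerically elsewhere; it is a hypothesis in \cite{JH2}. Proposition \ref{prp:coop} below establishes it in all unpinned directions.

\paragraph{Corners for PDEs}
For the scalar bistable PDE, V-shaped fronts were obtained from the comparison principle in \cite{HMR,NT}. Guo, Li, Liu and Wang \cite{GLLW} extended this to periodic media, under conditions on the direction-dependent speeds that are close in spirit to our chord condition; see also \cite{GW}. For systems of PDEs, Haragus and Scheel \cite{HS1,HS2} used spatial dynamics to identify almost planar corners with weak shocks of a viscous conservation law, and they studied the stability of these corners. This picture underlies our work as well. In their setting, a nonzero group velocity is removed by passing to a moving frame.

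\paragraph{Corners for LDEs}
The closest earlier result is \cite[Thm.~2.3]{HM}. It produces a one-parameter family of corners, all of which move in the same rational direction. The proof reduces a difference equation in the transverse lattice coordinate to a center manifold. As explained in \cite{HM}, a transversely moving frame makes this coordinate continuous and creates resonances. Irrational directions make the transverse Fourier symbol quasi-periodic. Both the treatment of irrational directions and the stability of the corners are listed as future work in \cite{JH2}.

\paragraph{Arrival times}
We look for solutions of the form
\begin{equation}\label{eq:arrival}
u_x(t)=U_x(t+\theta_x),\qquad x\in\Z^2,
\end{equation}
so that $-\theta_x$ is the time at which the interface reaches the site $x$. This description is classical in geometric optics. Here it has two benefits. First, the linearization around a planar wave commutes with all lattice translations, whatever the direction. Its symbol lives on a compact torus and is singular only at the origin. Second, $\theta$ enters the equation only through time shifts by differences $\theta_{x+a}-\theta_x$, and time is the one variable in which an LDE gains a derivative.

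As in the modulation theory for wave trains \cite{DSSS}, we build an approximate corner from planar waves with a slowly varying wave vector. We invert the linearization around it in an exponentially weighted space, following the idea of Sattinger \cite{Sat}. The weight is a function of the shock profile, a device used for non-convex conservation laws by Matsumura and Nishihara \cite{MN}. The key estimate combines Fourier bounds on the torus with a maximum principle for the mollified phase, which is available even if the LDE has no comparison principle. This one estimate yields existence, local uniqueness and stability.

Our results are local, as are those in \cite{HM}: the two planar waves must be close to each other. The perturbations in the stability theorem must be small and decay along the arms of the corner.

\paragraph{Organization}
We state the results and discuss examples in \S\ref{sec:mr}. In \S\ref{sec:setup} we construct the approximate corner and reduce the existence theorem to a linear estimate. The facts that we need about planar waves are proved in \S\ref{sec:prlm}. The linear estimate is obtained in \S\ref{sec:cc} and \S\ref{sec:sv}, and applied to uniqueness and stability in \S\ref{sec:st}.

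\section{Main Results}\label{sec:mr}

Fix a finite set $\cS\subset\Z^2$ that contains the origin, and consider the LDE
\begin{equation}\label{eq:lde}
\dot u_x(t)=f\big((u_{x+a}(t))_{a\in\cS}\big),\qquad x\in\Z^2,\quad u_x(t)\in\R^d .
\end{equation}
We write $T_\alpha p=p(\cdot+\alpha)$ and $\tau_kp=(T_{k\cdot a}p)_{a\in\cS}$ for $k\in\R^2$. The dot product is extended bilinearly to $\C^2$, and $(k_1,k_2)^\perp=(-k_2,k_1)$.

\begin{itemize}
\item[(Hf)] The map $f:(\R^d)^{\cS}\to\R^d$ is $C^2$ and vanishes at two constant states $u_\pm\in\R^d$, which may coincide.
\item[(H$\Phi$)] There are $k_*\in\R^2\setminus\{0\}$ and $\Phi_*\in C^1(\R;\R^d)$ with $\Phi_*'=f(\tau_{k_*}\Phi_*)$ and $\Phi_*(\pm\infty)=u_\pm$.
\end{itemize}
Thus $\Phi_*(t+k_*\cdot x)$ is a planar wave with speed $1/|k_*|$. Every planar wave with nonzero speed can be written in this way. We put $e_*=k_*/|k_*|=(\cos\zeta_*,\sin\zeta_*)$ and make no assumption on $\zeta_*$.

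Let $A_a=D_af(\tau_{k_*}\Phi_*)$, where $D_a$ is the derivative with respect to the argument labelled by $a$. Perturbations of the form $e^{\lambda t+z\cdot x}p(t+k_*\cdot x)$ lead to the eigenvalue problem $\cL_zp=\lambda p$, where
\[
\cL_zp=-p'+\sum_{a\in\cS}e^{z\cdot a}A_aT_{k_*\cdot a}p,\qquad z\in\C^2 .
\]
In the hypotheses below, $\cL_z$ acts from $W^{1,\infty}(\R;\C^d)$ into $L^\infty(\R;\C^d)$.

Corners that move along a lattice vector $m$ need less spectral information than general ones. To treat both kinds at once, we fix $m\in\Z^2$ that is either zero or has coprime entries, and set
\[
\T_m=\{\omega\in\R^2/2\pi\Z^2:\ \omega\cdot m\in2\pi\Z\}.
\]
The main case is $m=0$, for which $\T_m$ is the whole torus.

\begin{itemize}
\item[(HS1)] We have $\det\big[-i\beta I+\sum_ae^{i(\omega+\beta k_*)\cdot a}A_a(\pm\infty)\big]\ne0$ for all $\omega\in\T_m$ and $\beta\in\R$.
\item[(HS2)] The operator $\cL_{i\omega}$ is invertible for all $\omega\in\T_m\setminus\{0\}$.
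\item[(HS3)] The function $\Phi_*'$ spans the kernel of $\cL_0$ and is not in its range.
\end{itemize}

We use Mallet-Paret's Fredholm theorem \cite[Thm.~A]{MPA} in the following form. Suppose that the two limiting characteristic functions of $\cL_{i\omega}-\sigma$ have no imaginary roots, as (HS1) states for $\sigma=0$. Then this operator is Fredholm from $W^{1,p}$ into $L^p$ for all $1\le p\le\infty$. Its kernel and the kernel of its formal adjoint do not depend on $p$, and its range is the annihilator of the latter.

By (HS2) and continuity, $\cL_0$ has index zero. Its range is therefore the kernel of a functional $Q_*=\int_\R\langle\psi_*,\cdot\rangle$ with $\psi_*\in L^1\cap L^\infty$, and we can normalize $Q_*\Phi_*'=1$. For small $|z|$, the operator $\cL_z$ has exactly one eigenvalue $\lambda_z$ near zero. This eigenvalue and its eigenfunction $\phi_z$, normalized by $Q_*\phi_z=1$, are analytic in $z$ and real for real $z$.

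Writing $s$ for the argument of the profile, we have $\cL_{z+i\beta k_*}=e^{-i\beta s}\cL_ze^{i\beta s}+i\beta$. Hence $\lambda_{z+i\beta k_*}=\lambda_z+i\beta$ for small real $\beta$, and the Taylor expansion takes the form
\begin{equation}\label{eq:lambda}
\lambda_z=\gamma_*\cdot z+\eta_*(e_*^\perp\cdot z)^2+O(|z|^3),\qquad \gamma_*\cdot k_*=1 .
\end{equation}
The number $\eta_*$ is the transverse diffusion coefficient.

\begin{itemize}
\item[(HM)] We have $\eta_*\neq0$.
\end{itemize}

To describe the neighbouring planar waves, we introduce the spaces
\[
Y=L^2\cap L^\infty,\qquad X=\{p\in Y:p'\in Y\},\qquad X_\perp=\{p\in X:Q_*p=0\}.
\]

\begin{lem}[see \S\ref{sec:prlm}]\label{lem:family}
Suppose that (Hf), (H$\Phi$) and (HS1)--(HS3) hold. On a disc around $k_*$ there is a $C^2$ map $k\mapsto(\Omega(k),\Phi_k-\Phi_*)\in\R\times X_\perp$, equal to $(1,0)$ at $k_*$, such that
\begin{equation}\label{eq:family}
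\Omega(k)\Phi_k'=f(\tau_k\Phi_k),\qquad k\cdot D\Omega(k)=\Omega(k).
\end{equation}
Moreover, $D\Omega(k_*)=\gamma_*$ and $[\partial_k\Phi_k]_{k=k_*}=[\partial_z\phi_z]_{z=0}$.
\end{lem}

The second identity in \eqref{eq:family} says that $\Omega(k)=|k|\,c(\zeta)$, where $\zeta$ is the polar angle of $k$ and $c(\zeta)>0$ is the wave speed. With $e=(\cos\zeta,\sin\zeta)$, we find
\begin{equation}\label{eq:polar}
D\Omega(k)=c\,e+c'e^\perp,\qquad D^2\Omega(k)=|k|^{-1}(c+c'')\,e^\perp\otimes e^\perp .
\end{equation}
In particular, the group velocity is $c'(\zeta_*)=\gamma_*\cdot e_*^\perp$. The function $\Phi_k(t+k\cdot x)$ solves \eqref{eq:lde} whenever $k$ lies on the curve $\Sigma=\{\Omega=1\}$.

For two distinct points $k_\pm\in\Sigma$ we define
\[
\eps=|k_+-k_-|,\qquad \nu=\frac{k_+-k_-}{\eps},\qquad G(q)=1-\Omega(k_-+\eps q\nu),\qquad \mu=\frac1\eps\max_{[0,1]}|G''| .
\]
Given $0<\kappa<1$, we call the pair \emph{$\kappa$-admissible} if
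\begin{equation}\label{eq:adm}
|G(q)|\ge\kappa\,\eps\mu\,q(1-q)\quad\text{for }0\le q\le1,\qquad\text{and}\qquad\mu\ge\eps^{1/\kappa}.
\end{equation}
This is a quantitative version of Oleinik's condition for scalar shocks: the chord from $k_-$ to $k_+$ meets $\Sigma$ only at its endpoints, and does so transversally.

\begin{lem}[see \S\ref{sec:prlm}]\label{lem:adm}
In the setting of Lemma \ref{lem:family}, suppose that
\begin{equation}\label{eq:order}
c(\zeta)+c''(\zeta)=(\zeta-\zeta_*)^n\,(c_n+o(1)),\qquad\zeta\to\zeta_*,
\end{equation}
for an integer $n\ge0$ and some $c_n\ne0$. If $n$ is even, there is $\kappa>0$ such that all pairs of distinct points on $\Sigma$ near $k_*$ are $\kappa$-admissible. If $n$ is odd, this holds for the pairs that are not separated by $k_*$. For $n=0$, the numbers $\mu$ and $\eps$ are comparable.
\end{lem}

\begin{thm}[see \S\ref{sec:setup} and \S\ref{sec:st}]\label{thm:ex}
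Suppose that (Hf), (H$\Phi$), (HS1)--(HS3) and (HM) hold, and fix $0<\kappa<1$. There are $\delta>0$ and $C>0$ with the following property. For every $\kappa$-admissible pair with $|k_\pm-k_*|<\delta$ and $(k_+-k_-)\cdot m=0$, there are a diffeomorphism $q:\R\to(0,1)$ with $q(0)=\frac12$ and continuous maps $\vt:\R\to\R$ and $V:\R\to X$ for which the statements below hold. Here
\begin{equation}\label{eq:defs}
k(y)=k_-+\eps q(y)\nu,\qquad\Theta(y)=\eps\int_0^yq,\qquad\rho(y)=\sqrt{q(y)(1-q(y))}.
\end{equation}
\begin{itemize}
\item[(i)] The LDE \eqref{eq:lde} has the solution
\[
u_x(t)=\big[\Phi_{k(y)}+V(y)\big]\big(t+k_-\cdot x+\Theta(y)+\vt(y)\big),\qquad y=\nu\cdot x .
\]
It is a travelling wave: $u_x(t)=\mathcal U(x+\mathbf ct)$ for a continuous function $\mathcal U:\R^2\to\R^d$, where $\mathbf c\in\R^2$ is determined by $k_\pm\cdot\mathbf c=1$.
\item[(ii)] The derivative $q'$ has the sign of $\eta_*G(\frac12)$, and $C^{-1}\mu\rho^2\le|q'|\le C\mu\rho^2$.
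\item[(iii)] We have $|\vt(y)|\le C\eps\rho(y)$ and $\norm{V(y)}_X\le C\eps\mu\rho(y)$ for all $y\in\R$.
\item[(iv)] There are $t_\pm\in\R$ such that $\sup_t|u_x(t)-\Phi_{k_\pm}(t+k_\pm\cdot x+t_\pm)|$ tends to zero exponentially as $\mathrm{sign}(q')\,\nu\cdot x\to\pm\infty$.
\item[(v)] Let $\tilde u$ be a solution of \eqref{eq:lde} on $\R$ such that $\tilde u_{x+m}(t)=\tilde u_x(t+k_-\cdot m)$ and $|\tilde u_x(t)-u_x(t)|\le C^{-1}\mu^2\rho(\nu\cdot x)$ for all $x$ and $t$. Then $\tilde u=u$.
\end{itemize}
\end{thm}

For $m=0$ the two conditions involving $m$ are void. If in addition $c+c''\neq0$ at $\zeta_*$, then \emph{any} two distinct directions near $\zeta_*$ are joined by a corner. These corners form a two-parameter family, and $\mathbf c\to\gamma_*$ as $k_\pm\to k_*$.

To compare with \cite[Thm.~2.3]{HM}, take $m=(\sigma_A,\sigma_B)$ and $k_*=m/c_*$ in the notation of that paper. Then $\T_m$ consists of the multiples of $m^\perp$. After a rescaling of $s$, our conditions (HS1)--(HS3) become those of \cite{HM}, and our (HM) is the condition of that name with the requirement $c'(\zeta_*)=0$ deleted. The waves in \cite{HM} have $k=(m+m^\perp\tan\varphi)/d_\varphi$, where $d_\varphi$ is the directional dispersion. The relation $d_{\varphi_-}=d_{\varphi_+}$ therefore reads $(k_+-k_-)\cdot m=0$, and the assumption $[\partial_\varphi^2d_\varphi]_{\varphi=0}\ne0$ is the case $n=0$ of \eqref{eq:order}. Hence Theorem \ref{thm:ex} provides a corner in every situation covered by \cite[Thm.~2.3]{HM}. Our normalization differs, since we measure the remainder from $\Phi_{k(y)}$ rather than $\Phi_*$.

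The hypotheses so far allow the planar wave to be unstable. For the second theorem we exclude this.

\begin{itemize}
\item[(HSt)] Conditions (HS1)--(HS3) hold with $m=0$, we have $\eta_*>0$, and $\cL_{i\omega}-\sigma$ is invertible for all $\omega\in\R^2$ and $\sigma>0$.
\end{itemize}

\begin{thm}[see \S\ref{sec:st}]\label{thm:st}
Suppose that (Hf), (H$\Phi$) and (HSt) hold. After decreasing $\delta$ and increasing $C$, each corner $u$ from Theorem \ref{thm:ex} is stable in the norm $\norm{\xi}_\rho=\sup_x|\xi_x|/\rho(\nu\cdot x)$ in the following sense. Every solution $\tilde u$ of \eqref{eq:lde} with $\norm{\tilde u(0)-u(0)}_\rho\le C^{-1}\mu^6$ exists for all $t\geq0$ and satisfies
\[
\norm{\tilde u(t)-u(t)}_\rho\le C\mu^{-2}e^{-\mu^2t/C}\,\norm{\tilde u(0)-u(0)}_\rho .
\]
\end{thm}

The perturbation need not decay in the direction of motion. No asymptotic phase shift occurs, because the two arms fix the position of the corner.

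\subsection{The Nagumo LDE}

The spectral hypotheses can be checked by hand for cooperative systems. We write $A_a^{jl}$ for the entries of $A_a$.

\begin{itemize}
\item[(HC)] We have $\Phi_*'\ge0$ componentwise and $\Phi_*'\not\equiv0$. The eigenvalues of $\sum_aA_a(\pm\infty)$ have negative real parts. We have $A_a^{jl}\ge0$ unless $a=0$ and $j=l$. Finally, draw an arrow from $(x,j)$ to $(x+a,l)$ whenever $A^{jl}_a>0$ on all of $\R$. Then each point of $\Z^2\times\{1,\dots,d\}$ can be reached from every other along arrows.
\end{itemize}

\begin{prop}[see \S\ref{sec:prlm}]\label{prp:coop}
Conditions (Hf), (H$\Phi$) and (HC) imply (HSt). In particular, they imply $\eta_*>0$.
\end{prop}

The monotone fronts of \eqref{eq:nagumo} with nonzero speed satisfy (HC), after replacing $u$ by $-u$ if necessary. Only a geometric condition remains.

\begin{cor}\label{cor:nagumo}
Let $\zeta_*$ be any unpinned direction for \eqref{eq:nagumo} at which $c+c''\ne0$, or more generally at which \eqref{eq:order} holds with $n$ even. Then any two distinct directions close to $\zeta_*$ are joined by a locally unique, exponentially stable travelling corner.
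\end{cor}

In the terminology of \cite{HM,HS2}, the corner is interior if $c_n>0$ and exterior if $c_n<0$. The inequality $c+c''>0$ holds, for instance, on an interval around each unpinned local minimum of $c$.

\subsection{Bichromatic Nagumo LDE}

The bichromatic fronts of \eqref{eq:nagumo} considered in \cite{HM} have one profile on the even sites and another on the odd sites. Group the sites into cells $\{x,x+(1,0)\}$, with $x$ in the even sublattice, and identify this sublattice linearly with $\Z^2$. This gives a two-component system of the form \eqref{eq:lde}, whose coupling graph is the original square lattice. (We do not use the doubled system of \cite{HM}, because its graph is disconnected.) A bichromatic front with nonzero speed between linearly stable states thus satisfies (HC), provided that both profiles increase or both decrease. The order of vanishing of the curvature of $\Sigma$ is preserved by linear changes of coordinates, so Corollary \ref{cor:nagumo} also holds for these fronts.

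\section{Problem setup}\label{sec:setup}

We now reduce the existence part of Theorem \ref{thm:ex} to a linear estimate. The hypotheses of that theorem are in force from here on, except in \S\ref{sec:prlm}. Constants $C$ and $O(\cdot)$ terms do not depend on the pair $k_\pm$, and we decrease $\delta$ whenever necessary. In \S\ref{sec:st} we will also need the choice $Y=L^\infty$, $X=W^{1,\infty}$. All estimates below hold for both choices of spaces, with the same proofs.

The substitution $u_x(t)\mapsto u_{-x}(-t)$ leads to an LDE of the same type. It preserves $k_*$ and $\Omega$, reverses $y$, and replaces $\lambda_z$ by $-\lambda_{-z}$. We may therefore assume that $\eta_*>0$.

Changes in the time shifts will be controlled by the inequality
\begin{equation}\label{eq:shift}
\norm{T_\alpha p-T_{\tilde\alpha}p}_Y\le|\alpha-\tilde\alpha|\,\norm{p'}_Y .
\end{equation}
We write $M_{k,a}=D_af(\tau_k\Phi_k)T_{k\cdot a}$ and define $\cB_k:\R\times X_\perp\to Y$ by
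\[
\cB_k(\alpha,p)=-\alpha\Phi_k'-\Omega(k)p'+\sum_aM_{k,a}p .
\]

\begin{lem}[see \S\ref{sec:prlm}]\label{lem:B}
For $k$ near $k_*$, the operator $\cB_k$ is invertible and is Lipschitz in $k$ in the operator norm. We have
\begin{equation}\label{eq:first}
\cB_k\big(\partial_{k_j}\Omega,\partial_{k_j}\Phi_k\big)=-\sum_aa_jM_{k,a}\Phi_k',\qquad j=1,2 .
\end{equation}
The pair $(\eta(k),\Psi_k)\in\R\times X_\perp$ defined by
\begin{equation}\label{eq:eta}
\cB_k\big(\eta(k),\Psi_k\big)=-\sum_aM_{k,a}\big[\tfrac12(\nu\cdot a)^2\Phi_k'+(\nu\cdot a)\,\nu\cdot\partial_k\Phi_k\big]
\end{equation}
is $C^1$ in $k$, uniformly in the unit vector $\nu$, and $\eta(k_*)=\eta_*(e_*^\perp\cdot\nu)^2$.
\end{lem}

Symbols without the index $k$ refer to $k_-$. Thus
\[
\Phi=\Phi_{k_-},\qquad\Phi^{(1)}=[\partial_k\Phi_k]_{k=k_-},\qquad\gamma=D\Omega(k_-),\qquad M_a=M_{k_-,a}.
\]
We also put $\Lambda=|\log\mu|$. Since $G(0)=G(1)=0$ and $G'(0)=-\eps\gamma\cdot\nu$, we have
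\begin{equation}\label{eq:sizes}
|G(q)|\le\eps\mu\,q(1-q),\qquad|G'|\le\eps\mu,\qquad|\gamma\cdot\nu|\le\mu\le C\eps,\qquad\eps\Lambda\le\kappa^{-1}\eps|\log\eps| .
\end{equation}
In particular, $\nu$ is almost orthogonal to $\gamma_*$. As $\gamma_*\cdot k_*=1$, it follows that
\begin{equation}\label{eq:transv}
|e_*^\perp\cdot\nu|\ge C^{-1},\qquad\text{and hence}\qquad\eta(k)\ge C^{-1}\quad\text{for }|k-k_*|<\delta.
\end{equation}

\paragraph{The equation in arrival times}
The function \eqref{eq:arrival} solves \eqref{eq:lde} if and only if
\begin{equation}\label{eq:U}
-U_x'+f\big((T_{\theta_{x+a}-\theta_x}U_{x+a})_a\big)=0,\qquad x\in\Z^2.
\end{equation}
For $J=(\alpha_a,l_a,p_a)_a\in(\R\times\R^2\times X)^{\cS}$ we define
\begin{align*}
F(k;J)&=-\Phi_k'-p_0'+f\big((T_{k\cdot a+\alpha_a}[\Phi_{k+l_a}+p_a])_a\big),\\
L_kJ&=-p_0'+\sum_aM_{k,a}\big[\alpha_a\Phi_k'+l_a\cdot\partial_k\Phi_k+p_a\big].
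\end{align*}
For any choice of vectors $K_x$ near $k_*$, the left-hand side of \eqref{eq:U} equals $F(K_x;J_x)$, where
\begin{equation}\label{eq:jet}
J_x=\big(\theta_{x+a}-\theta_x-K_x\cdot a,\ K_{x+a}-K_x,\ U_{x+a}-\Phi_{K_{x+a}}\big)_a .
\end{equation}

\begin{lem}\label{lem:N}
Define $N$ by $F(k;J)=(\Omega(k)-1)\Phi_k'+L_kJ+N(k;J)$. Then $N(k;0)=0$. For $k,\tilde k$ near $k_*$ and small $J,\tilde J$, we have $\norm{L_k-L_{\tilde k}}\le C|k-\tilde k|$ and
\begin{equation}\label{eq:N}
\norm{N(k;J)-N(\tilde k;\tilde J)}_Y\le C\big(|J|+|\tilde J|\big)\big(|J-\tilde J|+|k-\tilde k|\big).
\end{equation}
\end{lem}

\begin{proof}
The first two claims follow from Lemma \ref{lem:family} and \eqref{eq:shift}. For the third, note that the first-order Taylor remainder of any $C^{1,1}$ map obeys a bound of the form \eqref{eq:N}, with the base point in the role of $k$ and the increment in the role of $J$. Write
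\[
Z_a:=T_{k\cdot a+\alpha_a}[\Phi_{k+l_a}+p_a]-T_{k\cdot a}\Phi_k=T_{k\cdot a}\big[\alpha_a\Phi_k'+l_a\cdot\partial_k\Phi_k+p_a\big]+R_a .
\]
The term $R_a$ has two parts. One is a Taylor remainder of the map $(\alpha,k)\mapsto T_\alpha\Phi_k-\Phi_*\in Y$, which is $C^{1,1}$ by \eqref{eq:shift}. The other is $T_{k\cdot a}(T_{\alpha_a}-I)p_a$, which obeys \eqref{eq:N} by \eqref{eq:shift}. Hence $R_a$ obeys \eqref{eq:N}. In particular, $Z$ is Lipschitz in $(k,J)$ and $\norm{Z_a}_Y\le C|J|$.

Now $N$ is the sum of $\sum_aD_af(\tau_k\Phi_k)R_a$ and the Taylor remainder of $f$ at $\tau_k\Phi_k$ with increment $Z$. Since $f$ is $C^2$ and $Y\subset L^\infty$, it induces a $C^{1,1}$ map from bounded subsets of $\tau_{k_*}\Phi_*+Y^{\cS}$ into $Y$. The base point $\tau_k\Phi_k$ is Lipschitz in $k$, so \eqref{eq:N} follows.
\end{proof}

\paragraph{The approximate corner}
With the notation \eqref{eq:defs}, let $q$ solve the scalar ODE
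\begin{equation}\label{eq:ode}
\eps\,\eta\big(k(y)\big)\,q'(y)=G\big(q(y)\big),\qquad q(0)=\tfrac12 .
\end{equation}
By \eqref{eq:adm}, \eqref{eq:sizes} and \eqref{eq:transv}, this is a $C^2$ diffeomorphism from $\R$ onto $(0,1)$ that satisfies item (ii) of Theorem \ref{thm:ex}. We put $b(y)=D\Omega(k(y))-\gamma$.

\begin{lem}\label{lem:profile}
We have the bounds
\[
|\Theta''|\le C\eps\mu\rho^2,\quad|\Theta'''|\le C\eps\mu^2\rho^2,\quad|\rho'|\le C\mu\rho,\quad|\rho''|\le C\mu^2\rho,\quad|b|\le C\mu,\quad|b'|\le C\mu^2 .
\]
In addition, for any constant $\eta_0=\eta(k_-)+O(\eps)$ we have
\begin{equation}\label{eq:super}
\eta_0\rho''+\big[(\gamma+b)\cdot\nu\big]\rho'\le-C^{-1}\mu^2\rho .
\end{equation}
\end{lem}

\begin{proof}
We have $G'(q)=-\eps(\gamma+b)\cdot\nu$, so differentiating \eqref{eq:ode} gives
\[
\eta q''+[(\gamma+b)\cdot\nu]\,q'=O\big(\eps(q')^2\big).
\]
Hence $|q''|\le C\mu|q'|$, which yields the bounds on $\Theta$. As a function of $q$, the weight satisfies $|\rho_q|\le\frac12\rho^{-1}$ and $\rho_{qq}=-\frac14\rho^{-3}$. This gives the bounds on $\rho'$ and $\rho''$, together with
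\[
\eta\rho''+[(\gamma+b)\cdot\nu]\rho'=-\tfrac14\eta\rho^{-3}(q')^2+O\big(\eps\rho^{-1}(q')^2\big).
\]
Since $|q'|\ge C^{-1}\mu\rho^2$, the right-hand side is at most $-C^{-1}\mu^2\rho$. Replacing $\eta$ by $\eta_0$ costs $O(\eps\mu^2\rho)$, and \eqref{eq:super} follows.

On the chord, \eqref{eq:polar} and \eqref{eq:transv} show that $|D^2\Omega|\le C|D^2\Omega[\nu,\nu]|=C\eps^{-2}|G''|\le C\mu/\eps$. This implies the bounds on $b$.
\end{proof}

\paragraph{The correction}
Fix an offset $y_0\in\R$ and write $y_x=y_0+\nu\cdot x$. All estimates will be uniform in $y_0$. For a Banach space $E$, let $\ell_\rho(E)$ be the space of sequences $w:\Z^2\to E$ with
\[
w_{x+m}=w_x,\qquad\norm{w}=\sup_x\,\norm{w_x}_E/\rho(y_x)<\infty .
\]
Note that $y_{x+m}=y_x$, and that the shifts by $a\in\cS$ are uniformly bounded on this space. The symbol $\nabla$ always denotes the forward difference gradient on $\Z^2$.

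For $(\vt,v)\in\ell_\rho(\R\times X_\perp)$ we make the Ansatz
\begin{equation}\label{eq:ansatz}
\begin{gathered}
\theta_x=k_-\cdot x+\Theta(y_x)+\vt_x,\qquad K_x=k(y_x)+\nabla\vt_x,\\
U_x=\Phi_{K_x}+\Theta''(y_x)\Psi_{k(y_x)}+v_x .
\end{gathered}
\end{equation}
We identify the pair $(\vt,v)$ with the single sequence
\[
w=\vt\,\Phi'+\nabla\vt\cdot\Phi^{(1)}+v\in\ell_\rho(X).
\]
This is an isomorphism with uniform bounds, because $Q_*\Phi^{(1)}=0$ and so $\vt=Q_*w/Q_*\Phi'$. For $\sigma\ge0$ we define the equivalent norms
\[
\tn{w}_\sigma=(\sigma+\mu^2)\norm{\vt}+(\sigma+\mu^2)^{1/2}\norm{\nabla\vt}+\Lambda^{-1}\big(\norm{\gamma\cdot\nabla\vt}+\norm{\nabla^2\vt}+\norm v\big).
\]

The equation to be solved is $\cG(w)=0$, where $\cG(w)_x=F(K_x;J_x)$. The expression \eqref{eq:jet} splits as $J=J^0+J[w]$, where $J^0$ is its value at $w=0$ and
\[
J[w]_x=\big(\vt_{x+a}-\vt_x-a\cdot\nabla\vt_x,\ \nabla\vt_{x+a}-\nabla\vt_x,\ v_{x+a}\big)_a .
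\]
The first two entries are finite sums of second differences of $\vt$, so $\norm{J[w]}\le C\Lambda\tn w_0$.

The principal part of $\cG$ is the operator $\cA:\ell_\rho(X)\to\ell_\rho(Y)$ given by
\[
\cA w=\cM w+(b\cdot\nabla\vt)\Phi',\qquad[\cM w]_x=-w_x'+\sum_aM_aw_{x+a},
\]
in which $b$ is evaluated at $y_x$. Using $\Phi''=\sum_aM_a\Phi'$ and \eqref{eq:first} at $k_-$, we find
\begin{equation}\label{eq:A}
\cA w=\big[(\gamma+b)\cdot\nabla\vt\big]\Phi'+L_{k_-}J[w].
\end{equation}

\begin{lem}\label{lem:G}
We have $\norm{\cG(0)}\le C\eps\mu^2$. If $0<\beta\le1$ and $\tn w_0,\tn{\tilde w}_0\le\beta\mu^2$, then
\begin{equation}\label{eq:lip}
\norm{\cG(w)-\cG(\tilde w)-\cA(w-\tilde w)}\le C(\beta+\eps\Lambda)\,\tn{w-\tilde w}_0,
\end{equation}
with $C$ independent of $\beta$.
\end{lem}

\begin{proof}
Write $y=y_x$ and $k=k(y)$. By Lemma \ref{lem:profile} and Taylor's theorem,
\[
J_x^0=\Theta''(y)\big(\tfrac12(\nu\cdot a)^2,\ (\nu\cdot a)\nu,\ \Psi_k\big)_a+O(\eps\mu^2\rho^2).
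\]
Lemma \ref{lem:N} and \eqref{eq:eta} now give
\[
\cG(0)_x=-G(q)\Phi_k'+\Theta''\big[\eta(k)\Phi_k'-G(q)\Psi_k'\big]+O(\eps\mu^2\rho^2).
\]
The multiples of $\Phi_k'$ cancel by \eqref{eq:ode}, and $\Theta''G=O(\eps^2\mu^2\rho^4)$. This proves the first claim.

For the second, put $\Delta=\tn{w-\tilde w}_0\,\rho(y)$ and drop the index $x$. We have $\Omega(K)-1=-G(q)+(\gamma+b)\cdot\nabla\vt+O(\mu^2)$ and $\mu\le C\eps$. Therefore
\[
|K-k_-|\le C\eps,\qquad|K-k|\le\beta\mu,\qquad|J|+|\Omega(K)-1|\le C\eps\Lambda\mu,
\]
and the same holds for $\tilde K$ and $\tilde J$. The differences satisfy
\[
|K-\tilde K|\le\mu^{-1}\Delta,\qquad|J-\tilde J|+|(\gamma+b)\cdot(K-\tilde K)|\le C\Lambda\Delta .
\]
Since $D\Omega(k)=\gamma+b$, we obtain $\Omega(K)-\Omega(\tilde K)=(\gamma+b)\cdot(K-\tilde K)+O(\beta\Delta)$. Together with Lemma \ref{lem:N}, these bounds yield
\begin{align*}
(\Omega(K)-1)\Phi_K'-(\Omega(\tilde K)-1)\Phi_{\tilde K}'&=\big[(\gamma+b)\cdot(K-\tilde K)\big]\Phi'+O\big((\beta+\eps\Lambda)\Delta\big),\\
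L_KJ-L_{\tilde K}\tilde J&=L_{k_-}(J-\tilde J)+O(\eps\Lambda\Delta),\\
N(K;J)-N(\tilde K;\tilde J)&=O(\eps\Lambda\Delta).
\end{align*}
Adding these lines and comparing with \eqref{eq:A} gives \eqref{eq:lip}.
\end{proof}

We can now state the linear estimate on which both theorems rest.

\begin{prop}[see \S\ref{sec:sv}]\label{prp:lin}
There is $\sigma_0>0$ such that $\cA-\sigma:\ell_\rho(X)\to\ell_\rho(Y)$ is invertible for $0\le\sigma\le\sigma_0$, with
\[
\tn w_\sigma\le C\norm{(\cA-\sigma)w}.
\]
If (HSt) holds and $Y=L^\infty$, then any fixed $\sigma_0>0$ is allowed, with $C$ and $\delta$ depending on it.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:ex}, items (i)--(iv)]
By \eqref{eq:sizes}, the product $\eps\Lambda$ tends to zero with $\delta$. Fix a small $\beta>0$. For small $\delta$, Lemma \ref{lem:G} and Proposition \ref{prp:lin} show that $w\mapsto w-\cA^{-1}\cG(w)$ maps the ball $\tn w_0\le\beta\mu^2$ into itself, with Lipschitz constant at most $\frac12$. Hence $\cG$ has a unique zero $w^{y_0}$ in this ball, and
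\begin{equation}\label{eq:wsize}
\tn{w^{y_0}}_0\le C\eps\mu^2 .
\end{equation}
Moreover, $\tn{w-\tilde w}_0\le C\norm{\cG(w)-\cG(\tilde w)}$ on the ball.

The problem depends on $x$ only through $y_x$, so uniqueness gives $w_x^{y_0}=w_0^{y_x}$. Thus $\vt_x$, $\nabla\vt_x$ and $v_x$ are functions of $y_x$ alone. To see that these functions are continuous, let $|y_0-\tilde y_0|\le1$. The norms for the two offsets are uniformly equivalent, so $w^{\tilde y_0}$ lies in the ball for $y_0$. Changing the offset alters $k(y_x)$ and $J_x^0$ by $O(|y_0-\tilde y_0|\rho(y_x))$, and $F$ is Lipschitz. Therefore $\tn{w^{y_0}-w^{\tilde y_0}}_0\le C|y_0-\tilde y_0|$.

We define $V(y_x)=U_x-\Phi_{k(y_x)}$ and take $y_0=0$. This gives the solution in (i). It depends on $(x,t)$ only through $x+\mathbf ct$, because $k_-\cdot\mathbf c=1$ and $\nu\cdot\mathbf c=0$. Item (ii) was noted after \eqref{eq:ode}. Item (iii) follows from \eqref{eq:ansatz}, \eqref{eq:wsize} and Lemma \ref{lem:profile}. Finally, (ii) shows that $q$ approaches its limits exponentially. Hence $\Theta(y)$ converges exponentially as $q\to0$, and so does $\Theta(y)-\eps y$ as $q\to1$. With (iii), this proves (iv).
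\end{proof}

\section{Preliminaries}\label{sec:prlm}

This section contains the proofs of the statements about planar waves. Versions of Lemma \ref{lem:family} appear in \cite{HHV2,HM}. We include a proof because we need two derivatives in $k$ while $f$ is only $C^2$.

\begin{proof}[Proof of Lemmas \ref{lem:family} and \ref{lem:B}]
An $H^1$ solution of $\cL_{i\omega}p=h$ with bounded $h$ lies in $W^{1,\infty}$. The Fredholm theorem and (HS1)--(HS3) therefore have the following consequences for both choices of $Y$. The operator $\cL_{i\omega}:X\to Y$ is invertible for $\omega\in\T_m\setminus\{0\}$, and $\cB_*(\alpha,p)=\cL_0p-\alpha\Phi_*'$ is invertible from $\R\times X_\perp$ onto $Y$.

Consider the map
\[
\mathcal E(k;\alpha,p)=-(1+\alpha)(\Phi_*+p)'+f\big(\tau_k(\Phi_*+p)\big)\in Y .
\]
It is differentiable in $(\alpha,p)\in\R\times X_\perp$. By \eqref{eq:shift}, both $\mathcal E$ and this partial derivative are locally Lipschitz in $(k,\alpha,p)$. At $(k_*;0,0)$ the derivative is $\cB_*$. The contraction principle gives a branch of zeros $(\Omega(k)-1,\Phi_k-\Phi_*)$ that is Lipschitz in $k$. The partial derivative along this branch is $\cB_k$, which is thus Lipschitz and invertible.

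Differentiating the wave equation twice in $s$ shows that $\Phi_k'$ and $\Phi_k''$ are bounded in $X$. Consequently $\mathcal E$ is also differentiable in $k$ at the points of the branch. It follows that the branch is differentiable and satisfies \eqref{eq:first}. The right-hand side of \eqref{eq:first} is Lipschitz in $k$, so the branch is $C^1$.

Now suppose that $k\mapsto h_k$ is $C^1$ into $Y$ and bounded in $X$, and put $(\alpha_k,p_k)=\cB_k^{-1}h_k$. This pair is Lipschitz in $k$, and its equation shows that $p_k'$ is bounded in $X$. Consider the identity
\[
\cB_{\tilde k}\big[(\alpha_{\tilde k},p_{\tilde k})-(\alpha_k,p_k)\big]=h_{\tilde k}-h_k-(\cB_{\tilde k}-\cB_k)(\alpha_k,p_k).
\]
Because $p_k'\in X$, the right-hand side is differentiable in $\tilde k$ at $k$, with a derivative that is continuous in $k$. Hence $(\alpha_k,p_k)$ is $C^1$. Applied to \eqref{eq:first}, this shows that the branch is $C^2$ and that $\partial_k\Phi_k'$ is bounded in $X$. We can then apply it to \eqref{eq:eta}, whose right-hand side is polynomial in $\nu$.

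Differentiating $\cL_z\phi_z=\lambda_z\phi_z$ at $z=0$ gives \eqref{eq:first} at $k_*$, with $(\partial_{z_j}\lambda_z,\partial_{z_j}\phi_z)$ as the unknown. This identifies the first derivatives. Expanding $\lambda_z=Q_*\cL_z\phi_z$ to second order and using $Q_*\cL_0=0$ gives the value of $\eta(k_*)$.

Finally, for any $k$ near $k_*$, the small eigenvalue of $-\Omega(k)\partial_s+\sum_ae^{z\cdot a}M_{k,a}$ has gradient $D\Omega(k)$ at $z=0$, again by \eqref{eq:first}. Conjugation with $e^{i\beta s}$ shows that this eigenvalue equals $i\beta\Omega(k)$ at $z=i\beta k$. Hence $k\cdot D\Omega(k)=\Omega(k)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:adm}]
The first inequality in \eqref{eq:transv} holds for all pairs near $k_*$. The affine function $l(q)=e_*^\perp\cdot(k_-+\eps q\nu)$ thus has $|l'|\ge\eps/C$. By \eqref{eq:polar} and \eqref{eq:order}, $|G''|$ is comparable to $\eps^2|l|^n$. In the cases considered, $G''$ does not change sign. The Dirichlet Green's function of $-\partial_q^2$ on $[0,1]$ is at least $q(1-q)\tilde q(1-\tilde q)$, so
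\[
|G(q)|\ge q(1-q)\int_0^1\tilde q(1-\tilde q)\,|G''(\tilde q)|\,d\tilde q\ge C^{-1}q(1-q)\max|G''| .
\]
The last step uses the equivalence of norms on polynomials of degree at most $n$. In addition, $\mu$ is comparable to $\eps\max|l|^n\ge\eps^{n+1}/C$.
\end{proof}

The next proof uses Perron--Frobenius arguments, together with Kato's inequality with its remainder retained.

\begin{proof}[Proof of Proposition \ref{prp:coop}]
\emph{Fredholm property.} The matrices $A^\pm=\sum_aA_a(\pm\infty)$ are stable and have nonnegative off-diagonal entries, so $-(A^\pm)^{-1}\ge0$ entrywise. Suppose that $p\in\C^d$ is an eigenvector of the matrix in (HS1), with eigenvalue $\sigma\ge0$. Taking moduli componentwise gives $A^\pm|p|\ge0$, which forces $p=0$. Hence (HS1) holds and $\cL_{i\omega}-\sigma$ is Fredholm for all $\sigma\ge0$. The index is zero, since this operator is invertible for large $\sigma$.

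\emph{Positivity.} Let $p\ge0$ solve $\cL_0p=0$, and suppose that $p_j(s_0)=0$. Since $p_j'\ge-Cp_j$, this component vanishes on $(-\infty,s_0]$. The equation propagates this along arrows. Following a path from $(0,j)$ to $(x,l)$, we see that $p_l$ vanishes on $(-\infty,s_0+k_*\cdot x]$. As $x$ and $l$ are arbitrary, $p=0$. In particular, $\Phi_*'>0$. The same argument applies to the adjoint equation, with $s$ and the arrows reversed.

Since the index is zero, the adjoint kernel contains a real function $\psi\ne0$. We have $\cL_0^{\rm adj}|\psi|\ge0$, and integration against $\Phi_*'>0$ shows that equality holds. A multiple $\psi_*$ of $|\psi|$ is therefore a strictly positive adjoint solution with $Q_*\Phi_*'=1$. In particular, $\Phi_*'$ is not in the range of $\cL_0$.

\emph{Eigenvalues.} Let $\cL_{i\omega}p=\lambda p$ and write $p_j=|p_j|e^{i\beta_j}$. In this proof, a superscript $a$ denotes the shift by $k_*\cdot a$. Multiplying the $j$-th equation by $e^{-i\beta_j}$ and taking real parts, we get almost everywhere
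\[
(\mathrm{Re}\,\lambda)|p_j|=\big[\cL_0|p|\big]_j-\sum_{a,l}I_a^{jl},\qquad I_a^{jl}=A_a^{jl}\,|p_l^a|\,\big[1-\cos(\omega\cdot a+\beta_l^a-\beta_j)\big]\ge0 .
\]
Applying $Q_*$ gives
\begin{equation}\label{eq:kato}
-(\mathrm{Re}\,\lambda)\,Q_*|p|=\sum_{a,j,l}\int_\R\psi_{*,j}\,I_a^{jl}\,ds .
\end{equation}
Suppose that $p\ne0$ and $\lambda\ge0$. Then $\lambda=0$ and all $I_a^{jl}$ vanish. Hence $\cL_0|p|=0$, so $|p|>0$ and the phases can be chosen $C^1$. The imaginary part of the equation now gives $\beta_j'=0$. Summing the relations $\omega\cdot a+\beta_l-\beta_j\in2\pi\Z$ along a path from $(0,j)$ to $(x,j)$, we find $\omega\cdot x\in2\pi\Z$ for all $x$. Thus $\omega=0$ on the torus.

We have also seen that a nonzero kernel element of $\cL_0$ has $p_1(0)\ne0$, so this kernel is one-dimensional. This proves (HS2), (HS3) and the invertibility required in (HSt).

\emph{The sign of $\eta_*$.} Take $z=\gamma_*^\perp\neq0$ and apply \eqref{eq:kato} with $\omega=tz$ and $p=\phi_{itz}$, for small real $t$. Pointwise in $s$ we have $\beta_j=t\chi_j+O(t^2)$, where $\chi_j\Phi_{*,j}'$ is the $j$-th component of $[\partial_t\phi_{tz}]_{t=0}$. Dividing by $t^2$ and using \eqref{eq:lambda} and Fatou's lemma, we obtain
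\[
\eta_*(e_*^\perp\cdot z)^2\ge\frac12\sum_{a,j,l}\int_\R\psi_{*,j}\,A_a^{jl}\,(\Phi_{*,l}')^a\,\big[z\cdot a+\chi_l^a-\chi_j\big]^2\,ds .
\]
Since $\gamma_*\cdot z=0$, the derivative of the eigenvalue equation in the direction $z$ reads
\[
\Phi_{*,j}'\,\chi_j'=\sum_{a,l}A_a^{jl}\,(\Phi_{*,l}')^a\,\big[z\cdot a+\chi_l^a-\chi_j\big].
\]
If $\eta_*\le0$, all the integrands above vanish, and hence each $\chi_j$ is constant. Summing along paths then gives $z\cdot x=0$ for all $x\in\Z^2$, a contradiction.
\end{proof}

\section{The linear system with constant coefficients}\label{sec:cc}

Our aim in this section is to invert $\cM-\sigma$ when $\sigma$ is large compared to $\mu^2$.

\begin{prop}\label{prp:cc}
There are $R_0\geq1$ and $\sigma_0>0$ such that $\cM-\sigma:\ell_\rho(X)\to\ell_\rho(Y)$ is invertible for $R_0^2\mu^2\le\sigma\le\sigma_0$, with $\tn w_\sigma\le C\norm{(\cM-\sigma)w}$. If (HSt) holds and $Y=L^\infty$, any fixed $\sigma_0$ is allowed.
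\end{prop}

The symbol of $\cM$ is $\cM(z)=-\partial_s+\sum_ae^{z\cdot a}M_a$, acting between the complexified spaces $X$ and $Y$. By \eqref{eq:shift}, it differs from $\cL_z$ by $O(\delta)$ in norm, for bounded $z$. Let $-Qh$ be the first component of $\cB_{k_-}^{-1}h$. Then $Q\Phi'=1$ and $Q\cM(0)=0$.

The symbol of $\nabla$ is $E(z)=(e^{z_1}-1,e^{z_2}-1)$. By \eqref{eq:first},
\begin{equation}\label{eq:order2}
\cM(z)\big[\Phi'+E(z)\cdot\Phi^{(1)}\big]=(\gamma\cdot z)\Phi'+O(|z|^2).
\end{equation}
Let $P(z)$ be the result of applying $Q$ to the left-hand side. It is a finite real combination of exponentials $e^{z\cdot x}$ with $x\in\Z^2$. Its quadratic part is
\[
Q\sum_aM_a\big[\tfrac12(z\cdot a)^2\Phi'+(z\cdot a)\,z\cdot\Phi^{(1)}\big],
\]
which equals $\eta(k_-)$ at $z=\nu$ by \eqref{eq:eta}. Since $|\gamma\cdot\nu|\le\mu$, the forms $\gamma\cdot z$ and $\nu\cdot z$ are uniformly independent. We may thus write
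\begin{equation}\label{eq:P}
P(z)=\gamma\cdot z+\eta_0(\nu\cdot z)^2+(\gamma\cdot z)(\tilde\gamma\cdot z)+O(|z|^3),\qquad\eta_0=\eta(k_-)+O(\mu),\quad|\tilde\gamma|\le C .
\end{equation}
For $\omega\in\T_m$, represented in $[-\pi,\pi]^2$, we introduce the parabolic distance
\[
r=\big(|\gamma\cdot\omega|+|\omega|^2+\sigma\big)^{1/2}.
\]

\begin{lem}\label{lem:symbol}
There are $\delta_0>0$ and $\sigma_0>0$ with the following property. Let $0<\sigma\le\sigma_0$, $\omega\in\T_m$ and
\begin{equation}\label{eq:region}
z=i\omega+\tilde z,\qquad\tilde z\in\C^2,\qquad|\tilde z|\le\delta_0r,\qquad|\gamma\cdot\tilde z|\le\delta_0r^2 .
\end{equation}
Then $\cM(z)-\sigma$ is invertible. If we write $(\cM(z)-\sigma)^{-1}h=\vt[\Phi'+E(z)\cdot\Phi^{(1)}]+v$ with $Q_*v=0$, then
\[
r^2|\vt|+\norm v_X\le C\norm h_Y .
\]
If (HSt) holds and $Y=L^\infty$, any fixed $\sigma_0$ is allowed.
\end{lem}

\begin{proof}
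First let $r\le r_0$, for a small constant $r_0$. By \eqref{eq:P},
\[
P(z)-\sigma=i\gamma\cdot\omega-\eta_0(\nu\cdot\omega)^2-\sigma+O(\delta_0r^2+r^3).
\]
Since $\eta_0\ge C^{-1}$, we have $|P(z)-\sigma|\ge r^2/C$ for small $\delta_0$ and $r_0$. Suppose that $\cM(z)-\sigma$ maps $\vt[\Phi'+E(z)\cdot\Phi^{(1)}]+v$ to $h$. By \eqref{eq:order2},
\[
h=\vt\big[(P(z)-\sigma)\Phi'+h_1+O(r^3)\big]+\cM(0)v+O(r\norm v_X),
\]
with $h_1=O(r^2)$ and $Qh_1=0$. The two components of $\cB_{k_-}^{-1}$ now give
\[
r^2|\vt|\le C\big(\norm h_Y+r^3|\vt|+r\norm v_X\big),\qquad\norm v_X\le C\big(\norm h_Y+r^2|\vt|+r\norm v_X\big).
\]
For small $r_0$ this yields the stated bound. In particular, $\cM(z)-\sigma$ is injective. It has index zero, being close to $\cL_0$, and so it is invertible.

Now let $r\ge r_0$. If $\sigma_0\le r_0^2/2$, then $\omega$ lies in a compact subset of $\T_m\setminus\{0\}$, on which $\cL_{i\omega}^{-1}$ is bounded. A Neumann series completes the proof once $\sigma_0$, $\delta_0$ and $\delta$ are small. Under (HSt), we instead perturb from $\cL_{i\omega}-\sigma$. Its inverse is bounded on compact subsets of $(\T_m\times[0,\sigma_0])\setminus\{(0,0)\}$, whatever the size of $\sigma_0$.
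\end{proof}

\begin{proof}[Proof of Proposition \ref{prp:cc}]
Suppose first that $m=0$. The function $(\cM(i\omega)-\sigma)^{-1}$ is analytic on the torus, so its Fourier coefficients are summable in norm. Convolution with them inverts $\cM-\sigma$ on bounded sequences, and these include $\ell_\rho$. It remains to prove the weighted bound.

The five sequences $\vt$, $\nabla\vt$, $\gamma\cdot\nabla\vt$, $\nabla^2\vt$ and $v$ are obtained from $h=(\cM-\sigma)w$ through operator-valued multipliers $\mathfrak m(z)$. On the region \eqref{eq:region} we have $E(z)=O(r)$ and $\gamma\cdot E(z)=O(r^2)$. By Lemma \ref{lem:symbol}, the multipliers are analytic there and satisfy
\[
\norm{\mathfrak m(z)}\le Cr^{-j},\qquad\text{with }j=2,1,0,0,0\text{ respectively}.
\]
Let $\check{\mathfrak m}_x$ be the associated convolution kernel. By Lemma \ref{lem:profile}, there is $C_1$ such that $\rho(y+\tilde y)\le e^{C_1\mu|\tilde y|}\rho(y)$. It therefore suffices to show, for both choices $\tilde z=\pm C_1\mu\nu$, that
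\begin{equation}\label{eq:kernel}
\sum_xe^{-\tilde z\cdot x}\norm{\check{\mathfrak m}_x}\le\begin{cases}C\sigma^{-j/2},&j=1,2,\\ C\Lambda,&j=0.\end{cases}
\end{equation}

We have $|\tilde z|=C_1\mu$, $|\gamma\cdot\tilde z|\le C_1\mu^2$ and $r\ge R_0\mu$. For large $R_0$, the vector $\tilde z$ thus satisfies \eqref{eq:region} with $\delta_0/2$ in place of $\delta_0$. Shifting the contour shows that $e^{-\tilde z\cdot x}\check{\mathfrak m}_x$ is the kernel of $\omega\mapsto\mathfrak m(i\omega+\tilde z)$.

We use the coordinates $\omega_1=\gamma\cdot\omega$ and $\omega_2=\nu\cdot\omega$, together with the dual coordinates $x=x_1\gamma+x_2\nu$. Cauchy's estimates give
\[
\norm{\partial_{\omega_1}^{n_1}\partial_{\omega_2}^{n_2}\mathfrak m(i\omega+\tilde z)}\le Cr^{-j-2n_1-n_2},\qquad0\le n_1,n_2\le2 .
\]
Choose a smooth cut-off $\chi$ with small support that equals one near the origin, and set $\chi_n=\chi(4^n\omega_1,2^n\omega_2)$. Let $n_\sigma\ge0$ be the least integer with $4^{-n_\sigma}\le\sigma$. We split the multiplier according to
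\[
1=(1-\chi_0)+\sum_{0\le n<n_\sigma}(\chi_n-\chi_{n+1})+\chi_{n_\sigma},
\]
and assign the levels $0$, $n$ and $n_\sigma$ to these pieces. On the support of a piece of level $n$, the distance $r$ is comparable to $2^{-n}$, and this support has area $O(8^{-n})$. After integration by parts, the kernel of the piece is bounded by
\[
C\,2^{jn}\,8^{-n}\,(1+4^{-n}|x_1|)^{-2}(1+2^{-n}|x_2|)^{-2}.
\]
This function varies by a bounded factor on unit squares. Its sum over $\Z^2$ is therefore comparable to its integral, which is $O(2^{jn})$. Summing over $n\le n_\sigma\le C\Lambda$ gives \eqref{eq:kernel}.

Now suppose that $m\ne0$. The sequences are then indexed by $m^\perp\cdot x\in\Z$, and the dual group $\T_m$ is a circle with tangent $\nu$. Near its origin we have $|\gamma\cdot\omega|\le\mu|\omega_2|$, so $r^2$ is comparable to $\omega_2^2+\sigma$. Every complex multiple $\tilde z$ of $\nu$ with $|\tilde z|\le\delta_0r$ satisfies \eqref{eq:region}, because $\mu\le r$. The argument above can hence be carried out in the single variable $\omega_2$. The kernel of a piece of level $n$ is now bounded by $C2^{jn}2^{-n}(1+2^{-n}|\nu\cdot x|)^{-2}$, whose sum over $\Z^2/\Z m$ is again $O(2^{jn})$.
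\end{proof}

\section{Slowly varying coefficients}\label{sec:sv}

For $\sigma=O(\mu^2)$ the drift $b\cdot\nabla\vt$ is no longer a small perturbation. It transports the phase towards the tip of the corner, and this is what keeps $\cA-\sigma$ invertible down to $\sigma=0$. We capture this effect through \eqref{eq:super}.

\begin{lem}\label{lem:max}
Fix $R>0$. For $0\le\sigma\le R^2\mu^2$ and $w\in\ell_\rho(X)$ we have
\[
\mu^2\norm\vt\le C\norm{(\cA-\sigma)w}+C\mu^{1/4}\tn w_0,
\]
where $C$ may depend on $R$.
\end{lem}

\begin{proof}
Write $h=(\cA-\sigma)w$ and normalize $\tn w_0=\mu^2$. Then
\[
\norm\vt\le1,\qquad\norm{\nabla\vt}\le\mu,\qquad\norm{\gamma\cdot\nabla\vt}+\norm v\le\Lambda\mu^2 .
\]
Let $\mathcal P$ be the scalar difference operator with symbol $P$. We apply $Q$ to the equation, using $Q\cM(0)=0$ and $Qw=\vt+O(\mu\rho)$. This gives
\begin{equation}\label{eq:scalar}
\mathcal P\vt+b\cdot\nabla\vt-\sigma\vt=Qh-\sum_aQM_a(v_{\cdot+a}-v)+O(\mu^3\rho).
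\end{equation}

Extend all sequences to $\R^2$ by making them constant on the squares $x+[0,1)^2$. A bar denotes the convolution of this extension with a smooth compactly supported mollifier of width $\ell=\mu^{-3/4}$. Both operations commute with lattice shifts. Outside the bars, we regard $\rho$ and $b$ as functions of $x\in\R^2$, evaluated at $y_0+\nu\cdot x$. We write $\partial$ for the ordinary gradient.

Over distances $O(\ell)$, the weight $\rho$ changes by a bounded factor, $\vt$ by $O(\ell\mu\rho)$, and $b$ by $O(\ell\mu^2)$. In particular,
\begin{equation}\label{eq:moll}
|\bar\vt-\vt|\le C\mu^{1/4}\rho,\qquad|\partial^n\bar\vt|\le C\mu\ell^{1-n}\rho,\qquad n=1,2,3 .
\end{equation}
Third derivatives of $\bar\vt$ are thus $O(\mu^{5/2}\rho)$. Using Taylor's theorem and \eqref{eq:P}, we obtain
\begin{align*}
\mathcal P\bar\vt&=\gamma\cdot\partial\bar\vt+\eta_0(\nu\cdot\partial)^2\bar\vt+(\tilde\gamma\cdot\partial)(\gamma\cdot\partial)\bar\vt+O(\mu^{5/2}\rho),\\
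(\tilde\gamma\cdot\partial)(\gamma\cdot\partial)\bar\vt&=(\tilde\gamma\cdot\partial)\,\overline{\gamma\cdot\nabla\vt}+O(\mu^{5/2}\rho)=O\big((\ell^{-1}\Lambda\mu^2+\mu^{5/2})\rho\big),\\
\overline{b\cdot\nabla\vt}&=b\cdot\nabla\bar\vt+O(\ell\mu^3\rho)=b\cdot\partial\bar\vt+O\big((\ell^{-1}\mu^2+\ell\mu^3)\rho\big),\\
\bar v(\cdot+a)-\bar v&=O(\ell^{-1}\Lambda\mu^2\rho).
\end{align*}
All these errors are $O(\mu^{9/4}\rho)$. Mollifying \eqref{eq:scalar} therefore gives
\[
|\cH\bar\vt|\le C\big(\norm h+\mu^{9/4}\big)\rho,\qquad\cH=\eta_0(\nu\cdot\partial)^2+(\gamma+b)\cdot\partial-\sigma .
\]
On the other hand, \eqref{eq:super} shows that $\cH\rho\le-C^{-1}\mu^2\rho$.

The quotient $g=\bar\vt/\rho$ is a bounded $C^2$ function on $\R^2$. It satisfies
\[
\eta_0(\nu\cdot\partial)^2g+\Big(\gamma+b+2\eta_0\frac{\rho'}{\rho}\nu\Big)\cdot\partial g+\frac{\cH\rho}{\rho}\,g=\frac{\cH\bar\vt}{\rho},
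\]
and the first-order coefficient is bounded. Evaluate this identity at a maximum point of $\pm g-\alpha\sqrt{1+|x|^2}$ and let $\alpha\downarrow0$. We find $\mu^2\sup|g|\le C(\norm h+\mu^{9/4})$. Together with \eqref{eq:moll}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prp:lin}]
For $\sigma\ge R^2\mu^2$ we have
\[
\norm{(\cA-\cM)w}\le C\mu\norm{\nabla\vt}\le CR^{-1}\tn w_\sigma,
\]
with $C$ independent of $R$. Fix a large $R\ge R_0$ and put $\sigma_1=R^2\mu^2$. For $\sigma_1\le\sigma\le\sigma_0$, the result follows from Proposition \ref{prp:cc} and a Neumann series.

For $0\le\sigma\le\sigma_1$, write $h=(\cA-\sigma)w$. The estimate at $\sigma_1$ and Lemma \ref{lem:max} give
\[
\tn w_\sigma\le\tn w_{\sigma_1}\le C\norm h+C\mu^2\big(\norm\vt+\norm v\big)\le C\norm h+C\big(\mu^{1/4}+\Lambda\mu^2\big)\tn w_0 .
\]
The last term can be absorbed when $\delta$ is small. The resulting bound is uniform for $\sigma\in[0,\sigma_1]$, and $\cA-\sigma_1$ is invertible. By the method of continuity, $\cA-\sigma$ is invertible on this whole interval.
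\end{proof}

\section{Uniqueness and stability}\label{sec:st}

Let $u_x(t)=U_x(t+\theta_x)$ be the corner constructed in \S\ref{sec:setup} with $y_0=0$, and let $w^c$ be the associated zero of $\cG$. From now on we take $Y=L^\infty$ and $X=W^{1,\infty}$. The bound \eqref{eq:wsize} remains valid in these weaker norms. Let $A(t)$ be the linearization of the right-hand side of \eqref{eq:lde} at $u(t)$, and put $\cT=-\partial_t+A(t)$.

\begin{lem}\label{lem:T}
Let $\sigma_0$ be as in Proposition \ref{prp:lin}, and let $\xi_x(t)=W_x(t+\theta_x)$ with $W\in\ell_\rho(X)$. Then
\[
\sup_t\norm{\xi(t)}_\rho\le C\mu^{-2}\operatorname*{ess\,sup}_t\norm{[(\cT-\sigma)\xi](t)}_\rho,\qquad0\le\sigma\le\sigma_0 .
\]
\end{lem}

\begin{proof}
Shifting time separately at each site preserves both suprema. It turns $\cT$ into the operator
\[
[\hat\cT W]_x=-W_x'+\sum_a\hat M_{x,a}W_{x+a},\qquad\hat M_{x,a}=D_af\big((T_{\theta_{x+\tilde a}-\theta_x}U_{x+\tilde a})_{\tilde a}\big)\,T_{\theta_{x+a}-\theta_x}.
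\]
Differentiating \eqref{eq:U} gives $\hat\cT U'=0$. We have $\norm{U_x-\Phi}_X=O(\eps)$ and $\theta_{x+a}-\theta_x=k_-\cdot a+O(\eps)$. Comparing with $\Phi''=\sum_aM_a\Phi'$, we conclude that also $\norm{U_x'-\Phi'}_X=O(\eps)$.

For $w\in\ell_\rho(X)$ with components $(\vt,v)$, define
\[
Sw=\vt\,U'+p,\qquad p=\nabla\vt\cdot[\partial_k\Phi_k]_{k=K}+v,
\]
where $K$ is the field \eqref{eq:ansatz} of the corner. Then $\norm{Sw-w}\le C\eps\norm\vt$ in $\ell_\rho(X)$. Hence $S$ is an isomorphism, and we can write $W=Sw$.

Since $U_x'\in X$, the left-hand side of \eqref{eq:U} can be differentiated along $w^c+\alpha w$ at $\alpha=0$. For each $x$ we obtain, in $Y$,
\[
\big[\partial_\alpha\cG(w^c+\alpha w)_x\big]_{\alpha=0}=-p_x'+\sum_a\hat M_{x,a}\big[p_{x+a}+(\vt_{x+a}-\vt_x)U_{x+a}'\big]=[\hat\cT Sw]_x .
\]
The last step uses $\hat\cT U'=0$. By \eqref{eq:wsize}, we may apply \eqref{eq:lip} with $\beta=O(\eps)$ to the difference quotients. This gives $\norm{\hat\cT Sw-\cA w}\le C\eps\Lambda\tn w_0$. We also have $\sigma\norm{Sw-w}\le C\eps\tn w_\sigma$. Proposition \ref{prp:lin} now shows that $\tn w_\sigma\le C\norm{(\hat\cT-\sigma)W}$ for small $\delta$. Finally, $\norm W\le C(\norm\vt+\norm v)\le C\mu^{-2}\tn w_\sigma$.
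\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ex}, item (v)]
The difference $\xi=\tilde u-u$ has the form required in Lemma \ref{lem:T}. Indeed, $\theta_{x+m}=\theta_x+k_-\cdot m$, and the LDE bounds $\dot\xi$ in terms of $\xi$. Put $\Xi=\sup_t\norm{\xi(t)}_\rho$. Since $f$ is $C^2$ and $\rho\le1$, we have $\norm{[\cT\xi](t)}_\rho\le C\Xi^2$. Hence $\Xi\le C\mu^{-2}\Xi^2$, which forces $\Xi=0$ when $\Xi<\mu^2/C$.
\end{proof}

For the remainder we assume (HSt) and take $m=0$. This loses no generality, since a corner constructed with $m\neq0$ satisfies \eqref{eq:wsize} and hence agrees with the one for $m=0$. We fix $\sigma_0\geq1$, independent of $k_\pm$, so that $A(t)$ has norm at most $\sigma_0$ on $\ell_\rho(\R^d)$ for all $t$.

\begin{lem}\label{lem:decay}
There is a rate $\alpha$, comparable to $\mu^2$, such that every solution of $\dot\xi=A(t)\xi$ in $\ell_\rho(\R^d)$ satisfies
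\[
\norm{\xi(t)}_\rho\le C\mu^{-2}e^{-\alpha(t-t_0)}\norm{\xi(t_0)}_\rho,\qquad t\ge t_0 .
\]
\end{lem}

\begin{proof}
The estimate in Lemma \ref{lem:T} is unaffected by a shift of time, so we may assume that $t_0=0$ and $\norm{\xi(0)}_\rho=1$. Since $A(t)$ is bounded, $\xi$ extends to all $t\in\R$. Let $B=C\mu^{-2}$ be the constant in Lemma \ref{lem:T}, and put $\alpha=\sigma_0/\lceil2B\sigma_0\rceil\le1/(2B)$. Choose a smooth function $\chi$ with $\chi(t)=0$ for $t\le-1$ and $\chi(t)=1$ for $t\ge0$. Set $\xi^\sigma=\chi e^{-\sigma t}\xi$.

Suppose that $\xi^\sigma$ is bounded for some $\sigma\in[0,\sigma_0]$. For $t_1>0$, the function $\tilde\xi=e^{\alpha\min\{t,t_1\}}\xi^\sigma$ is bounded and has a bounded derivative. It satisfies
\[
(\cT-\sigma)\tilde\xi=-\alpha\mathbf 1_{t<t_1}\tilde\xi-\dot\chi\,e^{(\alpha-\sigma)t}\xi .
\]
Lemma \ref{lem:T} gives $\sup\norm{\tilde\xi}_\rho\le\frac12\sup\norm{\tilde\xi}_\rho+CB$. Letting $t_1\to\infty$, we see that $\sup\norm{\xi^{\sigma-\alpha}}_\rho\le2CB$. This bound does not depend on the size of $\xi^\sigma$.

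By Gronwall's inequality, $\xi^{\sigma_0}$ is bounded. We can therefore apply the step above to $\sigma=\sigma_0,\sigma_0-\alpha,\dots,0$ in turn. The last application bounds $\xi^{-\alpha}$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:st}]
The difference $\xi=\tilde u-u$ solves an ODE $\dot\xi=A(t)\xi+\mathcal N(t,\xi)$ in $\ell_\rho(\R^d)$. The nonlinearity is locally Lipschitz and satisfies $\norm{\mathcal N}_\rho\le C\norm\xi_\rho^2$ for $\norm\xi_\rho\le1$. Put $\Xi(t)=\sup_{0\le\tilde t\le t}e^{\alpha\tilde t}\norm{\xi(\tilde t)}_\rho$. As long as $\Xi(t)\le1$, Duhamel's formula and Lemma \ref{lem:decay} give
\[
\Xi(t)\le C_2\mu^{-2}\norm{\xi(0)}_\rho+C_2\mu^{-4}\,\Xi(t)^2
\]
for some $C_2\geq1$. If $\norm{\xi(0)}_\rho\le\mu^6/(8C_2^2)$, continuity in $t$ shows that $\Xi(t)\le2C_2\mu^{-2}\norm{\xi(0)}_\rho$ on the interval of existence. The solution is therefore global and decays as claimed.
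\end{proof}

\begin{thebibliography}{99}

\bibitem{DSSS} A. Doelman, B. Sandstede, A. Scheel and G. Schneider, The dynamics of modulated wave trains. \emph{Mem. Amer. Math. Soc.} 199 (2009).

\bibitem{GLLW} H. Guo, W.-T. Li, R. Liu and Z.-C. Wang, Curved fronts of bistable reaction-diffusion equations in spatially periodic media. arXiv:2006.03711.

\bibitem{GW} H. Guo and H. Wang, Curved fronts of bistable reaction-diffusion equations in spatially periodic media: $N\ge2$. arXiv:2501.03815.

\bibitem{HMR} F. Hamel, R. Monneau and J.-M. Roquejoffre, Existence and qualitative properties of multidimensional conical bistable fronts. \emph{Discrete Contin. Dyn. Syst.} 13 (2005), 1069--1096.

\bibitem{HS1} M. Haragus and A. Scheel, Corner defects in almost planar interface propagation. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 23 (2006), 283--329.

\bibitem{HS2} M. Haragus and A. Scheel, Almost planar waves in anisotropic media. \emph{Comm. Partial Differential Equations} 31 (2006), 791--815.

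\bibitem{HHV1} A. Hoffman, H. J. Hupkes and E. S. Van Vleck, Multi-dimensional stability of waves travelling through rectangular lattices in rational directions. \emph{Trans. Amer. Math. Soc.} 367 (2015); arXiv:1209.6416.

\bibitem{HHV2} A. Hoffman, H. J. Hupkes and E. S. Van Vleck, Entire solutions for bistable lattice differential equations with obstacles. \emph{Mem. Amer. Math. Soc.} 250 (2017); arXiv:1310.4978.

\bibitem{HM} H. J. Hupkes and L. Morelli, Travelling corners for spatially discrete reaction-diffusion systems. arXiv:1901.02319.

\bibitem{JH1} M. Juki\'c and H. J. Hupkes, Dynamics of curved travelling fronts for the discrete Allen-Cahn equation on a two-dimensional lattice. arXiv:1911.03273.

\bibitem{JH2} M. Juki\'c and H. J. Hupkes, Curvature-driven front propagation through planar lattices in oblique directions. arXiv:2107.04418.

\bibitem{MPA} J. Mallet-Paret, The Fredholm alternative for functional differential equations of mixed type. \emph{J. Dynam. Differential Equations} 11 (1999), 1--47.

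\bibitem{MPB} J. Mallet-Paret, The global structure of traveling waves in spatially discrete dynamical systems. \emph{J. Dynam. Differential Equations} 11 (1999), 49--127.

\bibitem{MN} A. Matsumura and K. Nishihara, Asymptotic stability of traveling waves for scalar viscous conservation laws with non-convex nonlinearity. \emph{Comm. Math. Phys.} 165 (1994), 83--96.

\bibitem{NT} H. Ninomiya and M. Taniguchi, Existence and global stability of traveling curved fronts in the Allen-Cahn equations. \emph{J. Differential Equations} 213 (2005), 204--233.

\bibitem{Sat} D. H. Sattinger, On the stability of waves of nonlinear parabolic systems. \emph{Adv. Math.} 22 (1976), 312--355.

\end{thebibliography}

\end{document}
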